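# Exact minimax error and a cubic law for the prediction of unseen genetic variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian nonparametric (BNP) methods are used to predict the number of new variants in hundreds of genomes from a pilot sample of ten, at or beyond the limit of assumption-free prediction. We determine how much of such an extrapolation can be justified without a parametric model. We consider the completely random measure priors whose discovery curve, divided by the sample size, is a Stieltjes transform. This infinite-dimensional class contains the Beta and stable-Beta processes, and its mixtures contain the stable-Beta scaled process. It also contains every Wright–Fisher Poisson random field with variable population size and purifying genic selection. Over this class we find the exact minimax relative error of extrapolation from $N$ to $N+M$ genomes when variants are abundant, and an estimator in closed form that attains it. With $n$ observed variants and $M\ge2N$, consistent prediction is possible if and only if $M=o(N\min\{N,\log n\}^2)$. The attainable extrapolation ratio is thus the square of the assumption-free one. We also obtain the sharp exponent of the error when $\log n=o(N)$, give prediction intervals with finite-sample coverage, and show that assuming neutral evolution does not extend the range.

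## 1 Introduction

The unseen-features problem asks how many new features will appear when a sample is enlarged. Each individual carries feature $w_i$ with an unknown probability $p_i$, independently across features and individuals. If $K_\ell$ is the number of distinct features among the first $\ell$ individuals, the goal is to predict
$$
U=K_{N+M}-K_N
$$
from the first $N$ individuals $Z_{1:N}$. In the main application individuals are genomes and features are variants, and the prediction is used to plan a sequencing study from a pilot. The pilot may contain very few genomes, but it typically contains many variants.

One line of work assumes a parametric form for the distribution of the $p_i$'s. Examples are the Beta model of Ionita-Laza et al. (2009), the stable-Beta process prior of Masoero et al. (2019), and the stable-Beta scaled process (SB-SP) prior of Camerlenghi et al. (2021). See Beraha et al. (2025) for the predictive structure of general priors. Camerlenghi et al. (2021) report accurate predictions with $N=10$ and $M$ in the hundreds, together with imperfectly calibrated credible intervals.

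A second line of work makes no assumption. For unseen species, prediction is possible only for $M=o(N\log N)$ (Orlitsky et al., 2016). For a fixed ratio $M/N>1$ the error decays polynomially with exponent $N/(N+M)$ (Polyanskiy and Wu, 2019; see also Eriksson, 2026, and Han et al., 2026). For binomial counts on $n$ units, which is the sampling scheme of features, a recent preprint shows that consistency is governed by $\min\{N^2,N\log n\}$ (arXiv:2612.08876, Theorem 4). Gravel (2014) computed assumption-free bounds on variant discovery by linear programming. He singled out, as largely open, the question of how accuracy depends on the sample size and on the assumptions of the model.

### 1.1 Our contributions

We answer this question for a nonparametric class of priors, which we call Stieltjes priors. The class covers the stable-Beta and SB-SP priors. It is also implied by the standard diffusion model of population genetics, whatever the history of the population size and the strength of purifying selection. Errors are measured relative to $K_{N+M}$, and $n$ denotes the expected number of observed variants. We prove that:

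i) as $n\to\infty$, the minimax error converges to
$$
1\Big/\cosh\Big(2\sum_{j=1}^N\operatorname{artanh}\sqrt{\tfrac{j}{N+M}}\Big),
$$
so that $N$ genomes determine the discovery curve up to order $N^3$;

ii) for every $n$ and $M\ge2N$, the minimax error is exponentially small in $\min\{N,\log n\}\sqrt{N/M}$, and no smaller;

iii) when $\log n=o(N)$, the error decays as a power of $n$ with the sharp exponent $(2/\pi)\arctan\sqrt{N/M}$;

iv) for large $M/N$ and $n\ge N$, the lower bound in ii) already holds for neutral populations of variable size.

We also give a data-driven estimator with valid prediction intervals, and we show that SB-SP credible intervals have worst-case coverage tending to zero.

Several ingredients have a history. The estimator uses the classical Chebyshev–Markov rational functions (Achieser, 1956; Borwein and Erdélyi, 1995). Daley and Smith (2013) extrapolated discovery curves by rational functions, and Balabdaoui and Kulagina (2020) used complete monotonicity as a shape constraint for species richness. The pairing of approximation with two-point lower bounds, and the use of complex analysis to evaluate them, follow Wu and Yang (2019) and Polyanskiy and Wu (2019). Myers et al. (2008) and Terhorst and Song (2015) established limits on recovering the population history itself, which is a different target from ours.

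### 1.2 Organization of the paper

Section 2 defines Stieltjes priors and relates them to BNP priors and to population genetics. Section 3 contains the minimax results and the prediction intervals. Section 4 gives a numerical illustration, and Section 5 discusses what remains open. Proofs are in the Appendix.

## 2 Stieltjes priors for feature sampling problems

Let $\zeta=\sum_ip_i\delta_{w_i}$ be a homogeneous completely random measure (CRM). The labels $w_i$ are drawn from a fixed diffuse distribution, and the $p_i$'s form a Poisson process on $(0,1]$ with Lévy measure $\nu$, where $\int p\,\nu(dp)<\infty$. Given $\zeta$, the individuals are independent Bernoulli processes with parameter $\zeta$ (James, 2017). We write $\mathbb P_\nu$ for the joint law, and we treat $\nu$ as unknown. In population genetics this model is the Poisson random field (Sawyer and Hartl, 1992). Throughout, $L=N+M$.

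### 2.1 CRM priors and Stieltjes discovery curves

Let $F_r$ be the number of features seen exactly $r$ times in $Z_{1:N}$, and let $b_r(p)=\binom Nrp^r(1-p)^{N-r}$. By the marking theorem, $F_1,\dots,F_N$ are independent Poisson variables with means $\nu(b_r)=\int b_r\,d\nu$, and they are sufficient for $\nu$. Similarly, $K_\ell$ is Poisson with mean
$$
\kappa(\ell)=\int\{1-(1-p)^\ell\}\,\nu(dp).
$$
We call $\kappa$ the discovery curve. The law of the sample depends on $\nu$ only through $\kappa(1),\dots,\kappa(N)$.

**Definition 1.** A Lévy measure $\nu$ belongs to the Stieltjes class $\mathcal S$ if there is a nonnegative measure $m$ on $[0,\infty)$ such that
$$
\nu([1-q,1])=\int q^x\,m(dx),\qquad 0<q<1 .
$$

Equivalently, $\nu$ is a mixture of $\mathrm{Beta}(1,x)$ distributions, with the convention $\mathrm{Beta}(1,0)=\delta_1$. The discovery curve is then
$$
\kappa(\ell)=\int\frac{\ell}{\ell+x}\,m(dx).\tag{1}
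$$
Apart from $\int(1+x)^{-1}m(dx)<\infty$, nothing is assumed about $m$. In particular, $\kappa$ need not follow a power law.

The class $\mathcal S$ contains every Lévy density proportional to $p^{-1-\sigma}(1-p)^{b-1}$ with $-1\le\sigma<1$ and $b>0$. Indeed, $p^{-1-\sigma}$ is a power series in $1-p$ with nonnegative coefficients. This covers the Beta and the stable-Beta processes. Given its scaling variable, the SB-SP is a CRM with Lévy density proportional to $p^{-1-\sigma}$ (Camerlenghi et al., 2021), so it is a mixture of Stieltjes priors.

### 2.2 Wright–Fisher priors

The frequency of a variant that arose at time $t_0<0$ is commonly modeled by the diffusion
$$
dX_t=-s(t)X_t(1-X_t)\,dt+\sqrt{a(t)X_t(1-X_t)}\,dW_t,\qquad t_0\le t\le0 .
$$
Here $a(t)>0$ is the inverse population size and $s(t)\ge0$ is the strength of purifying selection. Both are bounded and piecewise continuous on $[t_0,0]$. The entrance law of the variant is the vague limit, on $(0,1]$, of $y^{-1}\mathbb P(X_0\in\cdot\mid X_{t_0}=y)$ as $y\downarrow0$.

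A *Wright–Fisher Lévy measure* is any mixture of entrance laws over $(t_0,a,s)$ with $\int p\,\nu(dp)<\infty$. This includes the non-equilibrium Poisson random field (Evans et al., 2007) with an arbitrary size history, mutation rate and distribution of deleterious effects. Individuals are haploid genomes, and the reference genome carries the ancestral alleles.

**Theorem 1.** *Every Wright–Fisher Lévy measure belongs to $\mathcal S$.*

See Appendix A for the proof of Theorem 1. For $s\equiv0$ the Beta mixture representation is classical (Griffiths and Tavaré, 1998). The theorem shows that time-varying purifying selection preserves it.

## 3 Minimax prediction in the unseen-features problem

Fix $\alpha\in(0,1/2)$. For $n\ge1$, the minimax relative error $R(N,M,n)$ is the infimum of the numbers $e\ge0$ for which some estimator $\hat U=\hat U(Z_{1:N})$ satisfies
$$
\mathbb P_\nu\big(|\hat U-U|>e\,K_{L}\big)\le\alpha\qquad\text{for all }\nu\in\mathcal S\text{ with }\kappa(N)\ge n .
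$$
The quantity $R$ is nonincreasing in $n$, and the estimator $\hat U=0$ shows that $R\le1$. Positive constants $c,C$ depend only on $\alpha$ and on any displayed subscript, and they may change from line to line.

### 3.1 The exact error when variants are abundant

Let $\bar K_j$ be the rarefaction curve, that is, the number of distinct features averaged over all subsamples of size $j$ of $Z_{1:N}$. For $1\le k\le N$ set $I_k=\{N-k+1,\dots,N\}$, and define
$$
\rho_k=1\Big/\cosh\Big(2\sum_{j\in I_k}\operatorname{artanh}\sqrt{j/L}\Big),\qquad
\hat K^{(k)}=2L\rho_k\sum_{j\in I_k}\frac{\bar K_j}{L-j}\prod_{i\in I_k\setminus\{j\}}\frac{\sqrt j+\sqrt i}{\sqrt j-\sqrt i}.\tag{2}
$$
The estimator of order $k$ is $\hat U^{(k)}=\hat K^{(k)}-K_N$. It is linear in the counts $F_r$. We also set $\rho_0=1$ and $\hat K^{(0)}=K_N$.

**Theorem 2.** *For all $N,M\ge1$ and $n\ge1$ we have $R(N,M,n)\ge\rho_N$, and*
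$$
\lim_{n\to\infty}R(N,M,n)=\rho_N .
$$
*The limit is attained by $\hat U^{(N)}$.*

See Appendix B for the proof of Theorem 2. Since $\sum_{j\le N}\sqrt j\sim\frac23N^{3/2}$, the theorem gives the whole transition from predictability to unpredictability. If $N\to\infty$ and $M/N^3\to t\in(0,\infty)$, then
$$
\rho_N\longrightarrow 1\big/\cosh\{4/(3\sqrt t)\}.
$$

### 3.2 A finite number of variants

For finite $n$, sampling noise limits the order $k$ that can be used. Define
$$
\omega=\frac2\pi\arctan\sqrt{N/M}.
$$

**Theorem 3.** *Let $M\ge2N$.*

*i) For all $n\ge1$,*
$$
c\exp\Big\{-C\min(N,\log n)\sqrt{N/M}\Big\}\le R(N,M,n)\le C\exp\Big\{-c\min(N,\log n)\sqrt{N/M}\Big\}.
$$
*In particular, $R(N,M,n)\to0$ if and only if $M=o(N\min\{N,\log n\}^2)$.*

*ii) If $\log n\ge8N$, then $\rho_N\le R(N,M,n)\le C\rho_N$.*

*iii) For every $\delta\in(0,1/4]$, if $\log n\le c_\delta N$, then*
$$
c_\delta\,n^{-(1+\delta)\omega}\le R(N,M,n)\le C_\delta\,n^{-(1-2\delta)\omega}.
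$$
*The lower bound holds for all $n\ge 1$.*

See Appendix C for the proof of Theorem 3. When $\log n$ is much smaller than $N$, accuracy is limited by the number of variants. For large $M/N$ the exponent $\omega$ is of order $\sqrt{N/M}$, whereas the assumption-free exponent is of order $N/M$. When $\log n$ is much larger than $N$, further variants do not help, and only further genomes do.

The class $\mathcal S$ is larger than the Wright–Fisher class, so one may ask whether genetic assumptions permit a longer extrapolation. Consider the neutral model, with $s\equiv0$ and a constant mutation rate. The entrance law then depends only on the age $\tau=\int_{t_0}^0a(t)\,dt$ of the variant, and we denote it by $\nu_\tau$. The Lévy measure is $\int_0^\infty\nu_\tau\,\eta(\tau)\,d\tau$, where $\eta(\tau)$ is proportional to the population size at age $\tau$. Let $R_{\rm neu}$ be defined as $R$, with $\mathcal S$ replaced by the set of these measures for positive, continuous and integrable $\eta$.

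**Theorem 4.** *There is a constant $C_0$ such that the two bounds of Theorem 3 i) hold for $R_{\rm neu}(N,M,n)$ whenever $M\ge C_0N$ and $n\ge N$.*

See Appendix D for the proof of Theorem 4. An unknown population history is therefore enough to produce the limit $N\min\{N,\log n\}^2$. Unknown purifying selection can change only the constants.

### 3.3 Prediction intervals

The order of the estimator can be chosen from $K_N$ alone. Let
$$
\hat k=\min\Big\{N,\Big\lfloor\tfrac18\log\max(1,\alpha K_N/1100)\Big\rfloor\Big\}.
$$

**Proposition 1.** *Let $M\ge2N$. Under every $\nu\in\mathcal S$, and hence under every mixture of Stieltjes priors, $|\hat U^{(\hat k)}-U|\le2\rho_{\hat k}K_L$ with probability at least $1-\alpha$.*

See Appendix C for the proof of Proposition 1. A prediction interval for $K_L$ of level $1-\alpha$ is therefore
$$
\Big[\hat K^{(\hat k)}/(1+2\rho_{\hat k}),\ \hat K^{(\hat k)}/(1-2\rho_{\hat k})\Big],
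$$
with upper endpoint $+\infty$ if $\rho_{\hat k}\ge1/2$. The numerical constants have not been optimized.

**Remark 1.** Under the SB-SP prior, the posterior of $U$ is negative Binomial with size parameter larger than $K_N$ (Camerlenghi et al., 2021, Theorem 2). If its mean is $u$, its variance is at most $(K_N+u)^2/K_N$. An equal-tailed credible interval for $K_L$ thus has relative length $O(K_N^{-1/2})$, however the prior's parameters are fitted.

Now fix $N$ and $M$. The proof of Theorem 2 gives two measures in $\mathcal S$ with the same sample law and different values of $\kappa(L)$. Take $J$ distinct convex combinations of them, multiply each by $t$, and let $t\to\infty$. The ratio $K_L/t$ has $J$ distinct positive limits, and the interval can be close to only one of them. Its coverage is then at most $1/J+o(1)$ under one of the $J$ priors. Since $J$ is arbitrary, the worst-case coverage tends to zero.

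## 4 Numerical illustration

The following table reports the limiting minimax error $\rho_N$ of Theorem 2.

| | $L=100$ | $L=200$ | $L=500$ | $L=1000$ |
|---|---|---|---|---|
| $N=10$ | 0.020 | 0.080 | 0.26 | 0.46 |
| $N=20$ | $5.0\times10^{-6}$ | $2.7\times10^{-4}$ | 0.0077 | 0.040 |

For comparison, Gravel (2014) computed assumption-free bounds at $L=200$ for one nearly neutral spectrum with infinitely many variants. They range from 76% to 173% of the truth when $N=10$, and from 92% to 109% when $N=20$. In the same limit, the estimator (2) errs by at most about 8% and 0.03%, uniformly over $\mathcal S$. The table also shows that ten genomes cannot guarantee an accurate prediction at $L=1000$ without a stronger assumption.

## 5 Discussion

The Stieltjes property is shared by the usual BNP priors and by the Wright–Fisher model. It raises the attainable ratio $M/N$ from $\min\{N,\log n\}$ to its square. Beyond that range, a narrow credible interval reflects the parametric form of the prior.

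Two sharp constants remain open. When $\log n$ is comparable to $N$ and below $8N$, we have determined only the order of the exponent. The same is true of the neutral subclass in Theorem 4.

Theorem 1 does not cover positive selection, dominance or population structure. For somatic mutations across patients, membership in $\mathcal S$ is a modeling assumption, although a much weaker one than a stable-Beta form. The bias bound for (2) uses only expectations and so holds under any linkage between variants, while our variance bounds use independence.

## Appendix A. Wright–Fisher priors: proof of Theorem 1

Let $\mathcal A_tf=\frac12a(t)p(1-p)f''-s(t)p(1-p)f'$. Suppose that probability measures $Q_t$ on $[0,1]$ satisfy $\frac{d}{dt}Q_t(f)=Q_t(\mathcal A_tf)$ for all polynomials $f$. Their moments $e_\ell(t)$ then solve
$$
e_\ell'=a\tbinom\ell2(e_{\ell-1}-e_\ell)+s\ell(e_{\ell+1}-e_\ell).
$$
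Consider the chain that starts from $\ell\ge1$ at time $0$ and runs backward in time. From state $i$ it jumps down at rate $a\binom i2$ and up at rate $si$ (Krone and Neuhauser, 1997). It does not explode. Let $A\ge1$ be its state at time $t_0$. The moments evaluated along the chain form a bounded martingale, so
$$
e_\ell(0)=\mathbb E[e_A(t_0)].\tag{3}
$$
For the diffusion started at $y$, this gives $y^{-1}\mathbb E[X_0^\ell]=\mathbb E[y^{A-1}]\to\mathbb P(A=1)$ as $y\downarrow0$. Hence the measures $y^{-1}p\,\mathbb P(X_0\in dp)$ converge weakly on $[0,1]$, and the entrance law $\nu$ exists.

Next, let $J_t$ be a chain on $\{0,1,\dots\}$ that runs forward in time. From state $j$ it jumps down at rate $aj^2/2$, jumps up at rate $sj$, and is killed at rate $aj/2$. For a polynomial $f$ with $f(0)=0$, let $\tilde f(j)$ be its mean under $\mathrm{Beta}(1,j)$. We claim that
$$
\widetilde{\mathcal A_tf}(j)=\tfrac a2\big\{j^2\tilde f(j-1)-j(j+1)\tilde f(j)\big\}+sj\big\{\tilde f(j+1)-\tilde f(j)\big\}.\tag{4}
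$$
Both sides vanish at $j=0$. For $j\ge1$ it suffices to take $f=1-(1-p)^\ell$, for which $\tilde f(j)=\ell/(\ell+j)$. Both sides are then equal to
$$
-\frac a2\,\frac{\ell(\ell-1)j}{(\ell+j)(\ell+j-1)}-s\,\frac{\ell j}{(\ell+j)(\ell+j+1)} .
$$

Start the chain from $J_{t_0}=j$. Let $Q_t$ be the mixture of $\mathrm{Beta}(1,J_t)$ over the law of $J_t$, where a killed chain contributes $\delta_0$. By (4) and Dynkin's formula, $Q_t$ solves the forward equation above. So (3) gives, with $Y\sim\mathrm{Beta}(1,j)$,
$$
(j+1)\int p^\ell\,Q_0(dp)=(j+1)\,\mathbb E[Y^A]\longrightarrow\mathbb P(A=1)\qquad(j\to\infty),
$$
because $(j+1)\mathbb EY=1$ and $(j+1)\mathbb EY^2\to0$. Thus $(j+1)Q_0$ converges vaguely to $\nu$ on $(0,1]$. For all but countably many $q\in(0,1)$,
$$
\nu([1-q,1])=\lim_{j\to\infty}\sum_{i\ge0}(j+1)\,\mathbb P(J_0=i)\,q^i .
$$
These power series have nonnegative coefficients, so they are locally uniformly bounded in the unit disk. By Montel's theorem the limit is a power series with nonnegative coefficients. Hence $\nu\in\mathcal S$. Finally, $\mathcal S$ is closed under mixtures with $\int p\,\nu(dp)<\infty$. ∎

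## Appendix B. The exact error: proofs and details

### B.1 A preparatory lemma

If $p\sim\mathrm{Beta}(1,x)$, a $\mathrm{Binomial}(N,p)$ variable is at least $r$ with probability
$$
B_r(x)=\prod_{i=0}^{r-1}\frac{N-i}{x+N-i}.
$$
Indeed, this probability is the $x$-th moment of a $\mathrm{Beta}(N-r+1,r)$ variable. The count $F_{\ge r}=F_r+\dots+F_N$ therefore has mean $\int B_r\,dm$.

**Lemma 1.** *Let $\Theta$ be a real rational function, bounded at infinity, whose poles are simple and lie in $-I_k$. Assume that $|\Theta|\le1$ on $[0,\infty)$ and that $\varrho=1/\Theta(-L)>0$. Then there are unique coefficients $c_r$ with*
$$
\frac{L}{L+x}\{1-\varrho\,\Theta(x)\}=\sum_{r=1}^kc_rB_r(x).\tag{5}
$$
*Let $\hat K=\sum_rc_rF_{\ge r}$ and $H=\sum_r|c_r|$. For every $\nu\in\mathcal S$,*
$$
|\mathbb E(\hat K-K_L)|\le\varrho\,\kappa(L),\qquad \operatorname{Var}(\hat K-K_L)\le(H+1)^2\kappa(L).\tag{6}
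$$
*If $M\ge2N$ and $\mathcal C$ is a circle in $\{|x|\le2N\}$ that surrounds $-I_k$, then*
$$
|c_r|\le6N\varrho\,\max_{x\in\mathcal C}\Big|\frac{\Theta(x)}{B_r(x)(x+N-r+1)}\Big|.\tag{7}
$$

*Proof.* The left side of (5) has no pole at $-L$, has at most simple poles in $-I_k$, and vanishes at infinity. The functions $B_1,\dots,B_k$ are a basis of the rational functions with these properties. Integrating (5) against $m$ and using (1) gives the bias bound. Each $F_r$ has a coefficient of modulus at most $H$ in $\hat K$, so $\operatorname{Var}\hat K\le H^2\kappa(N)$. Together with $\operatorname{Var}K_L=\kappa(L)$, this proves (6).

For (7), let $D_r(x)=1/\{B_r(x)(x+N-r+1)\}$, which is a polynomial. The product $B_iD_r$ is a polynomial if $i<r$, equals $1/(x+N-r+1)$ if $i=r$, and is $O(x^{-2})$ if $i>r$. Multiplying (5) by $D_r/(2\pi\mathrm i)$ and integrating over $\mathcal C$ therefore extracts $c_r$. The term $D_r(x)L/(L+x)$ is analytic inside $\mathcal C$ and contributes nothing. Finally, $|L/(L+x)|\le3$ on $\mathcal C$, and the radius of $\mathcal C$ is at most $2N$. ∎

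Apply Chebyshev's inequality to $\hat K-K_L$ and to $K_L$. For every $\Theta$ as in Lemma 1 we obtain
$$
R(N,M,n)\le C\{\varrho+(H+1)n^{-1/2}\}.\tag{8}
$$
For bounded $n$ this is trivial, since $R\le1$.

### B.2 Proof of Theorem 2

*Upper bound.* Define the Chebyshev–Markov function
$$
\Theta_k(x)=\frac12\Big\{\prod_{j\in I_k}\frac{\sqrt x+\mathrm i\sqrt j}{\sqrt x-\mathrm i\sqrt j}+\prod_{j\in I_k}\frac{\sqrt x-\mathrm i\sqrt j}{\sqrt x+\mathrm i\sqrt j}\Big\}.
$$
It is even in $\sqrt x$, hence rational in $x$, and its poles are simple and lie in $-I_k$. For $x>0$,
$$
\Theta_k(x)=\cos\Big(2\sum_{j\in I_k}\arctan\sqrt{j/x}\Big),\qquad\text{while}\qquad\Theta_k(-L)=1/\rho_k .
$$
So Lemma 1 applies with $\varrho=\rho_k$.

The residue of $\Theta_k$ at $-j$ is $-2j\prod_{i\in I_k\setminus\{j\}}(\sqrt j+\sqrt i)/(\sqrt j-\sqrt i)$. Since $\mathbb E\bar K_j=\int j/(j+x)\,m(dx)$, the partial fraction expansion of (5) shows that $\hat K$ and $\hat K^{(k)}$ have the same mean for every $m$. Both are linear in the $F_{\ge r}$, and the $B_r$ are linearly independent. Hence $\hat K=\hat K^{(k)}$.

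Take $k=N$, with $N$ and $M$ fixed. By (6), the fluctuations of $\hat K^{(N)}-K_L$ and of $K_L$ are $O_{\mathbb P}(n^{-1/2})\kappa(L)$, uniformly over $\kappa(N)\ge n$. Therefore $\limsup_nR(N,M,n)\le\rho_N$.

*Lower bound.* The angle in $\Theta_N$ decreases from $N\pi$ to $0$ as $x$ goes from $0$ to $\infty$. Given $\varepsilon\in(0,1)$, we can thus choose $0=x_0<\dots<x_N<\infty$ with $(-1)^{N-i}\Theta_N(x_i)\ge1-\varepsilon$ for every $i$. Put
$$
d_i=\frac{\prod_{j=1}^N(x_i+j)}{\prod_{l\ne i}(x_i-x_l)},
$$
which has sign $(-1)^{N-i}$. A divided difference of order $N$ annihilates polynomials of degree $N-1$. Hence $\sum_id_i/(x_i+j)=0$ for $j=1,\dots,N$.

Let $m_\pm$ be the positive and negative parts of $\sum_id_i\delta_{x_i}$. Their discovery curves $\kappa_\pm$ agree at $1,\dots,N$, so they give the same law to the sample. Integrating (5) against $m_+-m_-$ yields
$$
\kappa_+(L)-\kappa_-(L)=\rho_N\sum_id_i\frac{L\,\Theta_N(x_i)}{L+x_i}\ge(1-\varepsilon)\rho_N\{\kappa_+(L)+\kappa_-(L)\}.
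$$
If $e<(1-\varepsilon)\rho_N$, the two intervals $[(1-e)\kappa_\pm(L),(1+e)\kappa_\pm(L)]$ are therefore disjoint.

Now use the measures $tm_\pm$ with $t\to\infty$. Eventually $\kappa(N)\ge n$, and $K_L/t\to\kappa_\pm(L)$ in probability. Suppose that an estimator has relative error at most $e$ with probability at least $1-\alpha$ under both measures. Then the common law of $(K_N+\hat U)/t$ gives mass at least $1-\alpha-o(1)>1/2$ to each of two disjoint sets, which is impossible. Letting $\varepsilon\to0$ gives $R(N,M,n)\ge\rho_N$. ∎

## Appendix C. A finite number of variants: proofs and details

Throughout this appendix $M\ge2N$.

### C.1 Upper bounds in Theorem 3 i) and ii)

We apply (7) to $\Theta_k$ on the circle $|x|=2N$. There,
$$
|\Theta_k(x)|\le\Big(\frac{\sqrt2+1}{\sqrt2-1}\Big)^k\le6^k,\qquad|x+N-r+1|\ge N .
$$
Also $1/|B_r(x)|\le(3N)^r(N-r)!/N!\le(3\mathrm e)^r$, because $N!/(N-r)!\ge(N/\mathrm e)^r$. Summing over $r\le k$ gives $H\le7\rho_k49^k$. Since $L\ge3N$, we have $\rho_k\ge\{(\sqrt3-1)/(\sqrt3+1)\}^k\ge49^{-k}$. Therefore
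$$
H+1\le8\rho_k\mathrm e^{4k}.\tag{9}
$$
With $k=\min\{N,\lfloor\frac18\log n\rfloor\}$, (8) and (9) give $R\le C\rho_k$. For $k=0$ this is trivial. Together with Theorem 2, this proves ii).

The average of $\sqrt j$ over $I_k$ is at least $\frac23\sqrt N$, so $\rho_k\le2\exp\{-\frac43k\sqrt{N/L}\}$. This proves the upper bound in i). ∎

### C.2 Proof of Proposition 1

Let $\lambda=1100/\alpha$. The claimed inequality always holds when $\hat k=0$. If $\kappa(N)<\lambda$, Chebyshev's inequality gives $\mathbb P(\hat k\ge1)=\mathbb P(K_N\ge\mathrm e^8\lambda)\le1/\lambda$, and we are done.

Suppose that $\kappa(N)\ge\lambda$. Outside an event of probability at most $20/\lambda$, we have $|K_N-\kappa(N)|\le\kappa(N)/2$ and $K_L\ge\frac34\kappa(L)$. Then $\hat k$ takes one of at most two deterministic values, and each nonzero value $k$ satisfies $\mathrm e^{8k}\le2\kappa(N)/\lambda$.

For such a value, (6) and (9) bound the variance of $\hat K^{(k)}-K_L$ by $128\rho_k^2\kappa(L)^2/\lambda$. So $|\hat K^{(k)}-K_L|\le\frac32\rho_k\kappa(L)\le2\rho_kK_L$, outside a further event of probability at most $512/\lambda$. The total probability of failure is at most $1044/\lambda<\alpha$. ∎

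### C.3 Upper bound in Theorem 3 iii)

We may assume that $n$ is larger than a constant depending on $\delta$. Put $\theta=1-\delta$ and $\mu=\theta\pi^{-1}\log n$, and let
$$
G(u)=\cos\big(2\mu\operatorname{artanh}\sqrt{\theta u}\big).
$$
This function is analytic in $|u|<1/\theta$. It is bounded there by $\mathrm e^{\pi\mu/2}$, because $|\operatorname{Im}\operatorname{artanh}v|<\pi/4$ for $|v|<1$. Let $T$ be its Taylor polynomial of degree
$$
k=\big\lceil\delta^{-1}\{\pi\mu/2+\log(2/\delta)\}\big\rceil\le C_\delta\log n .
$$
Cauchy's estimates give $|G-T|\le\mathrm e^{\pi\mu/2}\theta^{k+1}/\delta\le1/2$ on $|u|\le1$. If $c_\delta$ is small enough, the assumption $\log n\le c_\delta N$ ensures that $k\le\delta N/2$ and $2k^2/N\le\frac\delta4\log n$.

With $N'=N-k$, define
$$
\Theta(x)=\frac23\,T\Big(\frac{N'}{N'+x}\Big)\prod_{j\in I_k}\frac{x+N'}{x+j}.
$$
The pole at $-N'$ cancels. On $[0,\infty)$ we have $|T|\le3/2$ and the product is at most one, so $|\Theta|\le1$.

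At $x=-L$ the product is at least one. The argument of $T$ is $-u_0$, where $u_0=(N-k)/(M+k)$ lies in $[\theta N/M,1/2]$. Moreover, $T(-u_0)\ge\frac12\cosh(2\mu\arctan\sqrt{\theta u_0})$. By concavity of the arctangent,
$$
\varrho\le6\exp\big\{-2\mu\theta\arctan\sqrt{N/M}\big\}=6n^{-\theta^2\omega}.
$$

We apply (7) on the circle $|x+N'|=N'$, where the argument of $T$ has modulus one. For $j\in I_k$ we have $N/2\le N'-k\le|x+j|\le j$ on this circle. Hence $|B_r|\ge1$, and the product in $\Theta$ has modulus at most $\{N'/(N'-k)\}^k\le\mathrm e^{2k^2/N}$. It follows that
$$
H\le Ck\varrho\,\mathrm e^{\pi\mu/2+2k^2/N}\le C_\delta\,\varrho\sqrt n .
$$
Since $\omega<1/2$ and $\theta^2\ge1-2\delta$, the bound follows from (8). ∎

### C.4 A two-point lemma

**Lemma 2.** *Let $\nu_0,\nu_1$ be Lévy measures with discovery curves $\kappa_0,\kappa_1$. Put*
$$
g=|\kappa_1(L)-\kappa_0(L)|,\qquad V=\max_i\kappa_i(L),\qquad\chi=\sum_{r=1}^N\frac{\{\nu_1(b_r)-\nu_0(b_r)\}^2}{\nu_0(b_r)} .
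$$
*If $\chi$ and $V/g^2$ are smaller than a constant depending on $\alpha$, then every estimator satisfies $\mathbb P_{\nu_i}\{|\hat U-U|>gK_L/(8V)\}>\alpha$ for $i=0$ or $i=1$.*

*Proof.* The counts $F_r$ are sufficient and are independent Poisson variables, so the chi-square divergence between the two sample laws is $\mathrm e^\chi-1$. Under $\nu_i$, we have $|K_L-\kappa_i(L)|<g/4$, and hence $K_L\le2V$, with probability at least $1-16V/g^2$.

If the conclusion failed, the test that selects the $\kappa_i(L)$ nearest to $K_N+\hat U$ would have both error probabilities at most $\alpha+16V/g^2$. The total variation distance would then be at least $1-2\alpha-32V/g^2$. This is impossible for small $\chi$ and $V/g^2$. ∎

### C.5 Lower bounds in Theorem 3

Since $R$ is nonincreasing in $n$, we may assume that $n$ is larger than a constant depending on $\alpha$ and $\delta$. Put $\theta=1-\delta\ge3/4$ and $\mu=\pi^{-1}\log n$. For $v\in(0,1)$ write $u=\theta v^2$ and $x=N(1-u)/u$, so that
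$$
\frac{L}{L+x}=\frac{Lu}{N+Mu},\qquad B_r(x)=\prod_{i=0}^{r-1}\frac{(N-i)u}{N-iu}.
$$
For $\xi\in[0,1/2]$, let $m_\xi$ be the image under $v\mapsto x$ of the measure
$$
\{1+\xi\cos(2\mu\operatorname{artanh}v)\}\,u^{-1}\,dv .
$$
Define
$$
\nu_\xi=2n\Big\{\int\mathrm{Beta}(1,x)\,m_\xi(dx)+N^{-1/2}p^{-3/2}\,dp\Big\}\in\mathcal S .
$$
The first term in braces contributes at least $1/2$ to the discovery curve at $N$. At $L$ it contributes at most $2\int_0^\infty L(N+M\theta v^2)^{-1}dv\le C\sqrt{L/N}$. The second term contributes at most $4\sqrt{L/N}$ at $L$, and its integral against $b_r$ is
$$
\frac{\Gamma(r-1/2)\,\Gamma(N+1)}{\sqrt N\,\Gamma(r+1)\,\Gamma(N+1/2)}\ge c\,r^{-3/2}.
$$
Thus $\kappa_\xi(N)\ge n$, $\kappa_\xi(L)\le Cn\sqrt{L/N}$, and $\nu_0(b_r)\ge cnr^{-3/2}$.

For an even function $f$,
$$
\int_0^1f(v)\cos(2\mu\operatorname{artanh}v)\,dv=\frac12\int_{-1}^1f(v)\,\mathrm e^{2\mathrm i\mu\operatorname{artanh}v}\,dv .\tag{10}
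$$
The exponential is analytic and bounded by one in the upper half-disk. On the upper unit semicircle its modulus is $\mathrm e^{-\pi\mu/2}=n^{-1/2}$. We move the path of integration in (10) to this semicircle, for two choices of $f$.

*The sample.* Take $f=B_r(x)/u$. It is analytic for $|v|\le1$, and $|f|\le\theta^{r-1}$ there. So (10) has modulus at most $\frac\pi2\theta^{r-1}n^{-1/2}$. The mean of $b_r$ under $\mathrm{Beta}(1,x)$ is $B_r-B_{r+1}$, with $B_{N+1}=0$. For the pair $\nu_0,\nu_\xi$ we obtain
$$
\chi\le C\xi^2\sum_{r\ge1}r^{3/2}\theta^{2r-2}\le C_\delta\,\xi^2 .
$$
We fix $\xi=c_\delta$ small enough for Lemma 2.

*The target.* Take $f=L/(N+M\theta v^2)$. It has one pole in the upper half-disk, at $v=\mathrm i\sqrt{N/(\theta M)}$, and $|f|\le6$ on the semicircle. By the residue theorem, (10) equals
$$
\frac{\pi L}{2\sqrt{\theta NM}}\,n^{-\omega'}+O(n^{-1/2}),\qquad\omega'=\frac2\pi\arctan\sqrt{\frac N{\theta M}} .
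$$
Here $\omega'\le\min\{0.44,(1+\delta)\omega\}$. For large $n$ we therefore have $g\ge c_\delta\,n^{1-\omega'}\sqrt{L/N}$ and $V/g^2\le C_\delta n^{-0.12}$. Lemma 2 gives $R\ge c_\delta n^{-\omega'}$, which is the lower bound in iii). No relation between $n$ and $N$ was used.

Taking $\delta=1/4$ gives $R\ge c\exp\{-C\sqrt{N/M}\log n\}$. Theorem 2 gives $R\ge\rho_N\ge\exp\{-CN\sqrt{N/M}\}$. These two bounds prove the lower bound in i). ∎

## Appendix D. Neutral populations: proof of Theorem 4

The upper bound follows from Theorems 1 and 3. For the lower bound we may again assume that $n$ is large, and we take $C_0\ge16$.

We use two classical facts on the neutral entrance law (Kimura, 1955; Tavaré, 1984; Griffiths and Tavaré, 1998). First, let $\lambda_j=j(j+1)/2$ and let $P_j$ be the Legendre polynomials. The tail and the discovery curve of $\nu_\tau$ are
$$
\nu_\tau([p,1])=\sum_{j\ge0}(2j+1)\mathrm e^{-\lambda_j\tau}P_j(1-2p),\qquad
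\kappa_\tau(\ell)=\sum_{j=0}^{\ell-1}(2j+1)\mathrm e^{-\lambda_j\tau}\prod_{i=1}^j\frac{\ell-i}{\ell+i}.\tag{11}
$$
In particular, $\kappa_\tau(1)=1$ and $\kappa_\tau(\ell)\le\ell$. Second, the weight of $\mathrm{Beta}(1,1)$ in $\nu_\tau$ is twice the probability that the population has exactly two ancestors at age $\tau$, and this is positive.

**Two population histories.** The construction adapts the Blaschke product argument of Newman (1976). Let $\Sigma=\min\{N^3,18N\log^2n\}$ and $\Lambda=\max\{\Sigma,L\}$. Define
$$
\Psi(z)=\prod_{j=1}^{N-1}\frac{z-\lambda_j}{z+\lambda_j}\quad\text{if }\Sigma=N^3,\qquad\Psi(z)=\mathrm e^{-\Sigma/z}\quad\text{otherwise},
$$
and put $\phi(z)=\Psi(z)z^4\Lambda^2/(z+\Lambda)^6$.

In both cases $|\Psi|\le1$ on the right half-plane. On the imaginary axis $\Psi(\mathrm iy)=\mathrm e^{\mathrm i\psi(y)}$, with $|\psi'|\le2\Lambda/y^2$ and $|\psi''|\le4\Lambda/|y|^3$. Hence $y\mapsto\phi(\mathrm iy)$ has an absolutely continuous derivative, and
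$$
\int|\phi(\mathrm iy)|\,dy\le C\Lambda,\qquad\int\Big|\frac{d^2}{dy^2}\phi(\mathrm iy)\Big|\,dy\le C/\Lambda .
$$
By Fourier inversion and the Paley–Wiener theorem, $\phi$ is the Laplace transform of a real continuous function $h$ on $[0,\infty)$. It satisfies $|h(\tau)|\le\bar h(\tau)=C\Lambda/(1+\Lambda\tau)^2$. Set
$$
\eta_0(\tau)=n\{\mathrm e^{-\tau}+\bar h(\tau)\},\qquad\eta_1=\eta_0+nh .
$$
Both functions are positive, continuous and integrable. Let $\nu^{(0)},\nu^{(1)}$ be the corresponding Lévy measures. Both satisfy $\kappa(N)\ge\kappa(1)\ge n$, and $V\le CnL$. The $\mathrm{Beta}(1,1)$ component of the term $\mathrm e^{-\tau}$ gives $\nu^{(0)}(b_r)\ge cn/N$.

**The sample.** By (11) and $\phi(0)=0$,
$$
\nu^{(1)}(b_r)-\nu^{(0)}(b_r)=n\sum_{j=1}^{N-1}(2j+1)\phi(\lambda_j)\int_0^1b_r'(p)P_j(1-2p)\,dp .\tag{12}
$$
If $\Sigma=N^3$, this vanishes.

Otherwise, consider the ellipse $|p|+|1-p|=\cosh y$, on which $|b_r'|\le N\cosh^Ny\le N\mathrm e^{Ny^2/2}$. Taking $y=i/N$ shows that the $i$-th Chebyshev coefficient of $b_r'$ on $[0,1]$ has modulus at most $2N\mathrm e^{-i^2/(2N)}$. The polynomial $P_j$ is bounded by one and is orthogonal to polynomials of lower degree. So the integral in (12) has modulus at most $2N^2\mathrm e^{-\lambda_j/(2N)}$.

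Moreover, $0\le\phi(\lambda_j)\le\mathrm e^{-\Sigma/\lambda_j}$, and
$$
\frac{\lambda_j}{2N}+\frac{\Sigma}{\lambda_j}\ge\sqrt{2\Sigma/N}=6\log n .
$$
Thus (12) has modulus at most $2N^4n^{-5}$. Since $n\ge N$, we get $\chi\le CN^{10}n^{-11}\le C/n$.

**The target.** By (11), the two discovery curves differ at $L$ by
$$
g=n\sum_{j=1}^{L-1}(2j+1)\phi(\lambda_j)\prod_{i=1}^j\frac{L-i}{L+i},
$$
and every term is nonnegative. Put $E=\sqrt{\Lambda/L}\ge1$ and $J=(\Lambda L)^{1/4}$, so that $J^2/L=\Lambda/J^2=E$. Since $L\ge16N$, we have $2\le J\le L/4$, and $J\ge2N$ when $\Sigma=N^3$.

For $J\le j\le2J$, both $\Psi(\lambda_j)$ and the product over $i$ are therefore at least $\mathrm e^{-CE}$. The remaining factor of $\phi(\lambda_j)$ is at least $cE^{-4}$. Summing over these $j$ gives
$$
g\ge cnJ^2E^{-4}\mathrm e^{-CE}\ge cnL\,\mathrm e^{-C_1E}
$$
for an absolute constant $C_1$.

Finally, $E\le1+\sqrt{18}\min\{N,\log n\}\sqrt{N/L}$. If $C_0$ is large enough, then $\mathrm e^{-C_1E}\ge cn^{-1/4}$, and so $V/g^2\le Cn^{-1/2}$. Lemma 2 applies and yields
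$$
R_{\rm neu}(N,M,n)\ge c\,\mathrm e^{-C_1E}\ge c\exp\Big\{-C\min(N,\log n)\sqrt{N/M}\Big\}.\qquad∎
$$
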